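\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Relative GIT without numerical criteria]{Relative Geometric Invariant Theory\\ without Numerical Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's comparison of stability on the source, the fibers and the base of an equivariant projective morphism. The only invariant theory used is that the invariants of a reductive group on an affine variety are finitely generated and separate disjoint closed invariant sets. The whole theorem is proved for quasi-projective varieties when stability is induced from projective embeddings, as in Hu's argument. With Mumford's intrinsic definition one inclusion is false in general, as Schmitt showed. We prove that inclusion when the base is projective over an affine variety, and all the other inclusions without restriction.
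\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\begin{say} {\sl Motivation: moduli spaces over moduli spaces}.
A moduli space of pairs (a stable curve, a sheaf on it) should map to $\overline{M_g}$, and its fibers should be the moduli spaces of sheaves on single curves, divided by automorphisms. To build such a space as a GIT quotient, one has to read off the stability of a pair from that of the curve and that of the sheaf. The main theorem of Hu's paper \cite{Hu} does this in a general setting. The purpose of this note is to prove that theorem from the first facts of invariant theory.
\end{say}

\begin{say}\label{say:setup} {\sl The comparison theorem}.
Varieties are complex, reduced and quasi-projective, and may be reducible. Let $\rho:G'\to G$ be a surjection of reductive groups with kernel $G_0$, and let $\pi:Y\to X$ be a $\rho$-equivariant projective morphism of varieties. Fix a $G$-linearized ample line bundle $L$ on $X$ and a $G'$-linearized $\pi$-ample line bundle $M$ on $Y$. Put
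$$L_n=\pi^*L^n\otimes M .$$
This bundle is ample for $n\gg0$ \cite[4.6.13]{EGA}. The group $G_0$ acts on each fiber $Y_x$. As in \cite[Proposition 4.3]{Hu}, $Y^{ss}_{G_0}(M)$ is the union of the $G_0$-semistable loci of the $(Y_x,M|_{Y_x})$, and likewise for $Y^s_{G_0}(M)$. Loci without a subscript refer to $G'$ on $Y$ and to $G$ on $X$.

Theorem 5.4 of \cite{Hu} asserts that, for $n\gg0$,
\begin{align}
Y^{ss}(L_n)&\subset Y^{ss}_{G_0}(M)\cap\pi^{-1}(X^{ss}(L)),\label{1}\\
Y^{s}(L_n)&\supset Y^{s}_{G_0}(M)\cap\pi^{-1}(X^{s}(L)),\label{2}
\end{align}
and that, if $X^{ss}(L)=X^s(L)$,
\begin{align}
Y^{ss}(L_n)&= Y^{ss}_{G_0}(M)\cap\pi^{-1}(X^{s}(L)),\label{3}\\
Y^{s}(L_n)&= Y^{s}_{G_0}(M)\cap\pi^{-1}(X^{s}(L)).\label{4}
\end{align}
\end{say}

\begin{say}\label{say:scope} {\sl The scope of the theorem}.
If $X$ is not projective, the statement has two readings. In the first, the loci are obtained by restriction from projective embeddings. This is how they arise in the proof of \cite[Theorem 4.11]{Hu}. In this reading we prove (\ref{1})--(\ref{4}) for every $X$.

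In the second, the loci are Mumford's intrinsic ones. Then the inclusion
$$Y^{ss}(L_n)\subset\pi^{-1}(X^{ss}(L))$$
is false in general. This was found by Schmitt \cite{Sch19}; Remark \ref{rem:false} gives a small example in which (\ref{1}), (\ref{3}) and (\ref{4}) all fail. In this reading we prove the displayed inclusion when $X$ is projective over an affine variety. It is trivial when $X=X^{ss}(L)$, which is the case in the applications to $\overline{M_g}$. The rest of the theorem, namely (\ref{1})--(\ref{4}) over $X^{ss}(L)$, is proved for every $X$. The precise statement is Theorem \ref{thm:main}.
\end{say}

\begin{say} {\sl Numerical approaches, and the present one}.
For $G'=G$, assertion (\ref{2}) goes back to Mumford \cite[Proposition 2.18]{GIT}, and the theorem for projective $X$ is due to Reichstein \cite{Rei}. Pandharipande \cite[\S7]{Pan} treats products of projective spaces by uniform estimates in the Hilbert--Mumford criterion. Hu deforms moment maps and uses the finiteness of the set of Morse stratifications. Over an affine base, Halle, Hulek and Zhang \cite{HHZ} prove a closely related semicontinuity theorem from the numerical criterion of \cite{GHH}, the continuity of a numerical function, and the finiteness of the set of semistable loci; see \cite{Sch21} for a survey and other proofs. Most recently, Hamilton, Hoskins and Jackson \cite{HHJ} construct quotients for general $\rho$ locally over a good quotient of the base, and describe their semistable loci numerically.

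A numerical proof must first establish a criterion and then control it uniformly in the point and in the one-parameter subgroup. We need neither step. Nor do we split $G'$ or take a quotient in stages. The proof consists of two observations.
\begin{itemize}
\item Over a stable point of $X$, a level set of a $G_0$-invariant on the fiber sweeps out a \emph{closed} set under $G'$. Separating this set from zero gives a $G'$-invariant (\S3).
\item For large $n$, a monomial of bidegree $(nb,b)$ in finitely many given invariants must have a factor of bidegree $(a,0)$ with $a>0$ (\S4).
\end{itemize}
Stable and semistable points are handled by the same argument.
\end{say}

\medskip\noindent
{\bf Sources.} The ingredients are classical. Lemma \ref{lem:crit} is a form of \cite[Proposition 2.2]{GIT}; compare \cite{GHH} for an affine base. The description of closed sets in a homogeneous fiber bundle, used in Lemma \ref{lem:sweep}, is familiar from Luna's work \cite{Luna}. Working over invariant affine opens of the base is also the method of \cite{HHJ}. Reading semistability from the degrees of generators, as in Proposition \ref{prop:base}, is the idea behind the orbit cones of Berchtold and Hausen \cite{BH}, and the finite generation needed there is a lemma of Zariski. All of these are proved below in the form required.

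\bigskip
\begin{center}{\bf I. Relative GIT}\end{center}

\section{Stability and closed sets in a line bundle}

In this section $\Gamma$ is a reductive group, $Z$ is a $\Gamma$-variety, and $A$ is a $\Gamma$-linearized line bundle on $Z$.

\begin{say} We quote three textbook facts.
\begin{itemize}
\item[(H)] On an affine $\Gamma$-variety the ring of invariants is finitely generated. Given two disjoint closed invariant subsets, there is an invariant equal to $1$ on the first and to $0$ on the second \cite[Theorem 1.1 and Corollary 1.2]{GIT}.
\item[(P)] If a variety $E$ is proper over an affine variety, then $\cO(E)$ is finitely generated and $E\to\Spec\cO(E)$ is proper. This follows from the coherence of proper direct images.
\item[(E)] Let $s$ be a section of a line bundle on $Z$, and let $f$ be a section, over $Z_s=\{s\ne0\}$, of another line bundle on $Z$. For all $k\gg0$, the extension of $s^kf$ by zero is regular on $Z$ (\cite[Lemma II.5.14]{Har}, with one more factor $s$). It is invariant if $s$ and $f$ are.
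\end{itemize}
\end{say}

\begin{defn}\label{defn:ss}
A point $z\in Z$ is \emph{semistable} if there is $f\in H^0(Z,A^b)^\Gamma$, with $b>0$, such that $Z_f$ is affine and contains $z$. It is \emph{stable} if $f$ can be chosen so that, in addition, all points of $Z_f$ have finite stabilizers.
\end{defn}

These are Mumford's semistable and properly stable points. Indeed, if all stabilizers in $Z_f$ are finite, then all orbits there have the same dimension and so are closed in $Z_f$. Conversely, (H) and (E) allow one to shrink $Z_f$ around a closed orbit with finite stabilizer until all stabilizers are finite.

\begin{say}\label{say:cone} {\sl The affine cone}.
Let $T(A)$ be the total space of $A^{-1}$. Sections of $A^b$ are the functions on $T(A)$ that are homogeneous of degree $b$, so
$$\cO(T(A))=\bigoplus_{b\ge0}H^0(Z,A^b).$$
Suppose that $Z$ is projective over an affine variety $S$ and that $A$ is ample. We recall three properties of this situation.

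First, $T(A)$ is proper over an affine variety, because $m$ sections generating a power of $A$ define a finite map $T(A)\to Z\times\C^m$. By (P) we get a proper equivariant map to an affine variety,
$$c:T(A)\longrightarrow\Spec\cO(T(A)).$$
Second, $c$ identifies a nonzero vector with no other point, because $A^b$ is very ample for all large $b$. Third, $Z_f$ is affine for every section $f$ of a positive power of $A$, because a power of $f$ can be included among the homogeneous coordinates of a closed immersion $Z\to S\times\PP^N$.
\end{say}

\begin{lem}\label{lem:crit}
Let $Z$ be projective over an affine variety and let $A$ be ample. A point $z$ is semistable if and only if some closed invariant set $F\subset T(A)$ contains a vector over $z$ and misses the zero section. It is stable if and only if $F$ can moreover be chosen to lie over points with finite stabilizers.
\end{lem}

\begin{proof}
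Given $f$ as in Definition \ref{defn:ss}, take $F=\{f=1\}$.

Conversely, let $F$ be given. In the semistable case let $D$ be the zero section. In the stable case let $D$ also contain all vectors over the closed set of points with infinite stabilizer. By \ref{say:cone}, the sets $c(F)$ and $c(D)$ are closed, invariant and disjoint. By (H), some invariant function on $T(A)$ is $1$ on $F$ and $0$ on $D$. Its homogeneous components are invariant, and they vanish on $D$ since $D$ is preserved by scaling. One of them, $f$, is nonzero at the given vector over $z$. Its degree is positive because it vanishes on the zero section, and $Z_f$ is affine by \ref{say:cone}. Thus $f$ is as in Definition \ref{defn:ss}.
\end{proof}

\section{A relative GIT: over the stable locus}

We return to the setting of \ref{say:setup}, with $X$ arbitrary.

\begin{say}\label{say:easy}
On a fiber $Y_x$, the bundles $L_n$ and $M$ are isomorphic as $G_0$-linearized bundles. Restricting invariant sections to fibers gives, for every $n$,
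$$Y^{ss}(L_n)\subset Y^{ss}_{G_0}(M),\qquad Y^{s}(L_n)\subset Y^{s}_{G_0}(M).$$
The next lemma goes in the other direction.
\end{say}

\begin{lem}\label{lem:sweep}
Let $U\subset X$ be an invariant affine open set on which $G$ has finite stabilizers, let $Z=\pi^{-1}(U)$, and let $x\in U$. If $y$ is $G_0$-semistable in $(Y_x,M|_{Y_x})$, then it is $G'$-semistable in $(Z,M|_Z)$. The same holds for stability.
\end{lem}

\begin{proof}
Write $T=T(M|_Z)$, let $q:T\to U$ be the projection, and put $T_x=q^{-1}(x)$. Let $F\subset T_x$ be a closed $G_0$-invariant set given by Lemma \ref{lem:crit} for the point $y\in Y_x$. We claim that $G'F$ is closed in $T$.

The stabilizer $P=\rho^{-1}(G_x)$ of $x$ contains $G_0$ with finite index. So $PF$ is a finite union of translates of $F$, and is closed. The map
$$G'\times T_x\longrightarrow q^{-1}(Gx),\qquad (g,w)\longmapsto gw,$$
is the base change along $q$ of the flat surjective orbit map $G'\to Gx$. It is therefore open and surjective. The preimage of $G'F$ is the closed set $G'\times PF$, so $G'F$ is closed in $q^{-1}(Gx)$. Finally, $Gx$ is closed in $U$, since all orbits in $U$ have the same dimension. This proves the claim.

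The set $G'F$ contains a vector over $y$ and misses the zero section. In the stable case, $F$ lies over points of $Y_x$ with finite stabilizer in $G_0$. Their stabilizers in $G'$ are contained in $P$, and so are finite too. Since $Z$ is projective over $U$ and $M|_Z$ is ample, Lemma \ref{lem:crit} applies to $G'F$ and finishes the proof.
\end{proof}

\begin{prop}\label{prop:stable}
For all sufficiently large $n$,
\begin{align*}
Y^{ss}(L_n)\cap\pi^{-1}(X^s(L))&=Y^{ss}_{G_0}(M)\cap\pi^{-1}(X^s(L)),\\
Y^{s}(L_n)\cap\pi^{-1}(X^s(L))&=Y^{s}_{G_0}(M)\cap\pi^{-1}(X^s(L)).
\end{align*}
\end{prop}

\begin{proof}
The inclusions $\subset$ follow from \ref{say:easy}. Let $\Sigma$ be either right-hand side, and let $y\in\Sigma$. Choose $s\in H^0(X,L^d)^G$ showing that $\pi(y)$ is stable, and put $Z=\pi^{-1}(X_s)$. Lemma \ref{lem:sweep} gives $f\in H^0(Z,M^b)^{G'}$ showing that $y$ is semistable (resp.\ stable) in $Z$. By (E), for all large $n$,
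$$(\pi^*s)^{nb}f^{d}$$
extends by zero to an invariant section of $L_n^{bd}$ on $Y$. Its nonvanishing locus is $Z_f$. Hence, for these $n$, the whole open neighborhood $Z_f$ of $y$ is semistable (resp.\ stable) for $L_n$. Since $Y$ is noetherian, finitely many such neighborhoods cover $\Sigma$, and one bound on $n$ serves for all of them.
\end{proof}

\section{A relative GIT: over the whole base}

\begin{prop}\label{prop:base}
If $X$ is projective over an affine variety, then $Y^{ss}(L_n)\subset\pi^{-1}(X^{ss}(L))$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Replacing $M$ by some $L_k$ only shifts $n$, so we may assume that $M$ is ample. The total space of $\pi^*L^{-1}\oplus M^{-1}$ is the closed subvariety $T(L)\times_XT(M)$ of $T(L)\times T(M)$. By \ref{say:cone} it is proper over an affine variety. By (P) and (H), its ring of invariants
$$\bigoplus_{a,b\ge0}H^0(Y,\pi^*L^a\otimes M^b)^{G'}$$
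has finitely many generators $f_i$, which we take bihomogeneous, of bidegrees $(a_i,b_i)$.

Let $n>\max a_i$ and let $y\in Y^{ss}(L_n)$. Some monomial in the $f_i$ of bidegree $(nb,b)$, with $b>0$, is nonzero at $y$. The numbers $a_i-nb_i$ add up to zero over its factors. They are negative for the factors with $b_i>0$, and there is at least one such factor. Hence some factor $f_j$ has $b_j=0$ and $a_j>0$.

Thus $f_j$ is an invariant section of $\pi^*L^{a_j}$ that is nonzero at $y$. Let $F$ be the image of $\{f_j=1\}$ under the proper map $T(\pi^*L)\to T(L)$. Then $F$ is closed and $G$-invariant, contains a vector over $\pi(y)$, and misses the zero section. By Lemma \ref{lem:crit}, $\pi(y)$ is semistable.
\end{proof}

\begin{say}\label{say:induced} {\sl Induced loci}.
We now make precise the first reading in \ref{say:scope}. Choose $k$ with $L_k$ ample. For a suitable $r>0$, finite-dimensional invariant spaces of sections of $L^r$ and $L_k^r$ give an equivariant immersion $X\subset\PP(V)$ and an equivariant closed immersion $Y\subset X\times\PP(W)$. The bundles $\cO(1)$ on $\PP(V)$ and $\cO(n-k,1)$ on $\PP(V)\times\PP(W)$ restrict to $L^r$ and $L_n^r$. For any such choice, the \emph{induced} semistable and stable loci of $L$ and $L_n$ are the intersections of $X$ and $Y$ with the corresponding loci of these ambient bundles.
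\end{say}

We can now state and prove the comparison theorem.

\begin{thm}\label{thm:main}
In the setting of \ref{say:setup}, the following hold for all sufficiently large $n$. As there, {\rm(\ref{3})} and {\rm(\ref{4})} carry the hypothesis $X^{ss}(L)=X^s(L)$.
\begin{itemize}
\item[(a)] For Mumford's loci and any $X$, assertion {\rm(\ref{2})} holds, and {\rm(\ref{1})}, {\rm(\ref{3})}, {\rm(\ref{4})} hold after intersection with $\pi^{-1}(X^{ss}(L))$.
\item[(b)] For Mumford's loci, {\rm(\ref{1})--(\ref{4})} hold if $X$ is projective over an affine variety (for instance, projective or affine), or if $X=X^{ss}(L)$.
\item[(c)] For the induced loci, {\rm(\ref{1})--(\ref{4})} hold for any $X$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is \ref{say:easy} together with Proposition \ref{prop:stable}. For (b) it remains to see that $Y^{ss}(L_n)\subset\pi^{-1}(X^{ss}(L))$. This is Proposition \ref{prop:base} in the first case and is trivial in the second.

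For (c), apply (a) and (b) to the projection $\PP(V)\times\PP(W)\to\PP(V)$, with the bundles $\cO(1)$ and $\cO(-k,1)$. We obtain (\ref{1}) and (\ref{2}) for this projection, and Proposition \ref{prop:stable} also applies to it. Intersect these inclusions and equalities with $Y$. Each $Y_x$ is closed in $\PP(W)$, so by Lemma \ref{lem:crit} its $G_0$-loci are the restrictions of those of $\PP(W)$. Hence (\ref{1}), (\ref{2}) and both equalities of Proposition \ref{prop:stable} hold for the induced loci. If the induced loci $X^{ss}(L)$ and $X^s(L)$ coincide, then (\ref{1}) turns these two equalities into (\ref{3}) and (\ref{4}).
\end{proof}

\begin{rem}\label{rem:false}
Some hypothesis is needed in (b); see \cite{Sch19}. For a quick example, let $G'=G=\C^*$ act by scaling on $Y=X=\C^2\setminus\{0\}$, with $\pi$ and $\rho$ the identity maps. Let $L=\cO_X$ with the trivial linearization. It is ample because $X$ is quasi-affine. Let $M=\cO_Y$, linearized so that the two coordinates are invariant sections. Then $L_n=M$, and $Y^s(L_n)=Y$ for every $n$. On the other hand, invariant functions on $X$ are constant and $X$ is not affine, so $X^{ss}(L)=X^s(L)=\emptyset$. Thus (\ref{1}), (\ref{3}) and (\ref{4}) fail for Mumford's loci.
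\end{rem}

\begin{rem}
In \cite{Hu}, a general $\rho$ is treated by writing $G'=G_0G$ and identifying the $G'$-semistable locus with the intersection of those for $G_0$ and $G$ (Lemma 5.3 there). That identity can fail. Let $X$ be a point, let $L$ be trivial, and let $G_0\times G=(\C^*)^2$ act on $Y=\PP^1$ with weights $(2,-1)$ and $(-1,2)$. The point $[1:1]$ is stable for each factor, but it is unstable for the diagonal subgroup, whose two weights both equal $1$. Lemma \ref{lem:sweep} passes from $G_0$ to $G'$ directly and avoids this step.
\end{rem}

\begin{rem}
By the theorems of Nagata and Haboush, (H) holds over any algebraically closed field. So Theorem \ref{thm:main} holds there with the same proof, $G_0$ being the reduced kernel.
\end{rem}

\bigskip
\begin{center}{\bf II. Universal Moduli}\end{center}

\section{The quotient and its fibers}

For completeness we deduce, over $\C$, the consequence that is used in moduli problems \cite[Theorem 5.7]{Hu}. Write $Y_x^{ss}$ for the $G_0$-semistable locus of the fiber $Y_x$.

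\begin{cor}\label{cor:quot}
In the situation of Theorem {\rm\ref{thm:main}(b)}, for $n\gg0$ the map $\pi$ induces a morphism
$$\hat\pi:Y^{ss}(L_n)\git G'\longrightarrow X^{ss}(L)\git G .$$
For $x\in X^s(L)$, the reduced fiber of $\hat\pi$ over the image of $x$ is $(Y_x^{ss}\git G_0)/G_x$.
\end{cor}

\begin{proof}
The good quotients exist by \cite[Theorem 1.10]{GIT}, and $\hat\pi$ comes from (\ref{1}) and their universal property. Since $x$ is stable, $Gx$ is a fiber of $X^{ss}(L)\to X^{ss}(L)\git G$. So the reduced fiber of $\hat\pi$ is the image of the closed invariant subvariety $Y^{ss}(L_n)\cap\pi^{-1}(Gx)$ of $Y^{ss}(L_n)$. In characteristic zero, this image is the good quotient of that subvariety. By Proposition \ref{prop:stable}, the subvariety is $G'\times_PY_x^{ss}$, where $P=\rho^{-1}(G_x)$. Its quotient by $G'$ is $Y_x^{ss}\git P=(Y_x^{ss}\git G_0)/G_x$.
\end{proof}

\begin{say} {\sl Quotients over $\overline{M_g}$}.
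Gieseker \cite{Gie} constructs $\overline{M_g}$ as $H_g/G$, where $G$ is a special linear group and $H_g$ parametrizes pluricanonically embedded stable curves. The variety $H_g$ lies in the stable locus of a Hilbert scheme and is closed in the semistable locus. It therefore meets each affine set of Definition \ref{defn:ss} in a closed, hence affine, subset. So every point of $H_g$ is stable in Mumford's intrinsic sense. Theorem \ref{thm:main}(b) and Corollary \ref{cor:quot} thus apply to every $Y\to H_g$ as in \ref{say:setup}, and the phenomenon of Remark \ref{rem:false} does not occur over $\overline{M_g}$.
\end{say}

\end{document}
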